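\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Cyc}{\mathbb{C}_r}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Wst}{W^{\mathrm{st}}_*(r)}
\newcommand{\uchains}{\mathrm{C}_*}
\newcommand{\chains}{\mathrm{N}_*}
\newcommand{\power}{\mathrm{P}}
\newcommand{\rt}{\tilde{r}}

\title{Connected cyclic diagonals and cones on the augmented simplex}
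\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantero-Mor\'an and Medina-Mardones proved that every cyclic straightening with duality gives a natural connected diagonal on the chains of augmented simplicial objects, and hence cochain level power operations at an odd prime.
We give a short proof of this theorem.
A tensor power of the chains on an augmented simplex is an exterior algebra in which multiplication by any generator is a contraction, and the straightening says which generator to use.
The resulting diagonal is integral, descends to normalized chains, and has a closed formula.
It determines the straightening and induces Steenrod's operations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Steenrod power operations}

The squares that Steenrod introduced in 1947 were given by formulas on cochains \cite{Ste47}.
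His reduced powers at an odd prime $r$ came instead from an existence argument \cite{Ste53}.
In May's formulation \cite{May70}, they are read off from an equivariant chain map
\[
W_*(r) \ot C_* \lra C_*^{\ot r},
\]
where $W_*(r)$ is the minimal free resolution for the cyclic group $\Cyc$, with one generator $e_q$ in each degree $q\geq 0$.
For simplicial sets, Kaufmann and Medina-Mardones \cite{KM21} wrote down such a map using the operad actions of \cite{MS03,BF04}.

\subsection{Connected diagonals}

With spectra in mind, Cantero-Mor\'an and Medina-Mardones \cite{CM24} replace $W_*(r)$ by its unbounded periodic extension $\Wst$.
They call an equivariant chain map $\mu\colon \Wst\ot C_*\to C_*^{\ot r}$ a \emph{stable $r$-diagonal}, and say that it is \emph{connected} if $\mu(e_q\ot z)=0$ for $q>(r-1)|z|$.
This condition makes the power operations of negative degree vanish already on cochains.

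\subsection{Connected diagonals for simplicial objects}

Let $\cC$ be a monoidal category with cyclic diagonals $\Delta$ and a linearization functor to modules over a commutative ring $R$, for instance sets or pointed sets (see \S\ref{s:categories}).
Identify $\Cyc$ with $\{0,\dots,r-1\}$ under addition modulo $r$.

\begin{definition}[\cite{CM24}]
A family of elements $x_\tau\in\Cyc$, indexed by the subsets $\emptyset\neq\tau\subsetneq\Cyc$, is an \emph{$r$-cyclic straightening with duality} if
\[
x_{\tau+1}=x_\tau+1,\qquad x_\tau\in\tau,\qquad x_\tau-1\notin\tau.
\]
\end{definition}

The purpose of this paper is to give a short proof of the main theorem of \cite{CM24}, which is Theorem~1.2 there.

\begin{theorem}\label{thm:main}
Let $r$ be an odd prime.
An $r$-cyclic straightening with duality determines a connected $r$-diagonal $\mu$ on the chains, normalized or not, of every augmented simplicial object $X$ in $\cC$.
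It is natural in $X$ and is given by explicit formulas with integer coefficients.
\end{theorem}

Since the zero map is a connected diagonal, one should also check that $\mu$ is the right map.
Write $\rt=\frac{r-1}{2}$, and give an $n$-simplex degree $n+1$.

\begin{theorem}\label{thm:properties}
Suppose that $\bF_r$ is an $R$-algebra.
\begin{enumerate}
\item\label{i:top} If $z$ has degree $d$, then $\mu(e_{(r-1)d}\ot z)=(-1)^{\rt\binom{d}{2}}(\rt!)^d\,\Delta(z)$.
\item\label{i:distinct} Different straightenings with duality give different diagonals.
\item\label{i:unique} Let $\mu'$ be a natural stable $r$-diagonal on the chains of augmented semi-simplicial sets, and let $\lambda\in R$ be the scalar with $\mu'(e_0\ot z)=\lambda z^{\ot r}$ for $z\in X_{-1}$.
Then $\mu'$ is naturally and equivariantly homotopic to $\lambda\mu$.
\item\label{i:steenrod} On simplicial sets, $\mu$ induces Steenrod's power operations, up to normalizing units.
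\end{enumerate}
\end{theorem}

Part \eqref{i:unique} applies in particular to the diagonals built in \cite{CM24}.
We do not claim that they agree with ours summand by summand.

\subsection{Cones on the augmented simplex}

The $r$th tensor power of the chains on the augmented $n$-simplex is an exterior algebra on generators $v_{i,a}$, for $0\leq i\leq n$ and $a\in\Cyc$, with $\partial v_{i,a}=1$.
Every cycle $b$ is therefore the boundary of its cone $v_{i,a}b$.
To build a natural equivariant chain map one only has to choose the apex $v_{i,a}$ consistently.
We take $i$ to be the first vertex of the simplex at hand, and let the straightening supply $a$.

The proof in \cite{CM24} passes through Alexander duality and functor tensor products, auxiliary complexes of words, a recursively defined map from these to the minimal resolution, and the barycentric and pair subdivisions of a simplex.
We need none of these, and we use no result of that paper.

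\subsection{Other constructions}

Defining a chain map recursively from a contraction is the explicit form of the method of acyclic models \cite{EM53}.
It is developed systematically by Brumfiel and Morgan \cite{BM23}, whose work is the closest to ours in method.
They recover in this way the operad actions of \cite{BF04} on non-augmented simplicial sets, with no straightening involved.
The bare existence of a non-zero connected diagonal is a formal consequence of the same method (see Remark~\ref{r:labels}).
Our observation is that in the augmented setting the contraction can be multiplication by a single generator selected by the straightening, after which the closed formula and the role of duality can be read off directly.

The join product on chains appears in \cite{Med20}.
Its Poincar\'e duality, and the idea of evaluating a straightening along flags of subsets, are due to \cite{CM24}.
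Our Lemma~\ref{l:phi} is a counterpart, in the opposite direction, of the map $\Phi$ of \cite[\S5.1]{CM24}, and its formula resembles the map from $W_*(r)$ to the Barratt--Eccles operad in \cite{KM21}.
Splicing the chains of a sphere into a periodic resolution is classical \cite[\S I.6]{Bro82}.

\subsection{Outline}

Sections~\ref{s:preliminaries} and~\ref{s:diagonals} fix conventions and recall definitions.
The whole proof of Theorem~\ref{thm:main} is Section~\ref{s:proof}.
The remaining sections are complements.
In Section~\ref{s:formulas} we solve the recursion and prove the first half of Theorem~\ref{thm:properties}, and in Section~\ref{s:comparison} we prove the second half.

\section{Preliminaries}\label{s:preliminaries}

Throughout, $r$ is an odd prime and $R$ is a commutative ring.
We write $\rho$ for the generator of $\Cyc$, and set $T=\rho-1$ and $N=1+\rho+\dots+\rho^{r-1}$.

\subsection{Chain complexes and sign conventions}

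Tensor products of complexes and of graded algebras follow the Koszul sign rule.
The factors of $C_*^{\ot r}$ are indexed by $\Cyc$, and $\rho$ moves the factor in position $a$ to position $a+1$.
The auxiliary complexes $\Lambda_n$, $\Wst$, $E$ and $Q$ below are defined over $\bZ$.

\subsection{Categories}\label{s:categories}

As in \cite[\S2.2]{CM24}, $\cC$ is a monoidal category with a natural cyclic permutation $\rho$ of $r$-fold products satisfying $\rho^r=\mathrm{id}$, a natural diagonal $\Delta\colon Y\to Y^{\ot r}$ satisfying $\rho\Delta=\Delta$, and a strong monoidal functor $L$ to $R$-modules that is compatible with $\rho$.
All we use is the resulting natural linear map
\[
\Delta\colon L(Y)\lra L(Y)^{\ot r},
\]
whose values are invariant under cyclic permutation.
For sets and pointed sets, $L$ is the free, respectively reduced free, module and $\Delta(z)=z^{\ot r}$ on generators.

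\subsection{Augmented simplicial objects}

An augmented simplicial object $X$ in $\cC$ is a contravariant functor on the ordinals $[n]=\{0,\dots,n\}$, $n\geq-1$.
An order-preserving map $\theta\colon[m]\to[n]$ induces $\theta^*\colon L(X_n)\to L(X_m)$.
The complex $\uchains(X)$ has $L(X_n)$ in degree $n+1$ and differential $\sum_j(-1)^jd_j$.
The normalized complex $\chains(X)$ is its quotient by the images of the degeneracies.
This is the grading in which \cite{CM24} construct their diagonal; for the usual one see Remark~\ref{r:shift}.

Let $\Lambda_n$ be the integral normalized complex of the standard augmented simplex $\triangle^n_+$.
It has as basis the increasing sequences $s=[i_0,\dots,i_k]$ in $[n]$, including the empty one.
We identify it with the exterior algebra on the vertices $[0],\dots,[n]$, so that $\emptyset=1$.
Then $\partial$ is the derivation with $\partial[i]=1$, and $\theta_*$ is the algebra map with $\theta_*[i]=[\theta(i)]$.

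Write $v_{i,a}$ for the vertex $[i]$ placed in the factor $a$ of $\Lambda_n^{\ot r}$.
Then $\Lambda_n^{\ot r}$ is the exterior algebra on these $r(n+1)$ elements of degree one.
The differential is a derivation, $\rho$ and $\theta_*$ are maps of differential graded algebras, and
\begin{equation}\label{eq:v}
\partial v_{i,a}=1,\qquad \rho\, v_{i,a}=v_{i,a+1},\qquad \theta_*v_{i,a}=v_{\theta(i),a}.
\end{equation}

\section{Cyclic diagonals and power operations}\label{s:diagonals}

Let $\Wst$ be the complex of free $\bZ[\Cyc]$-modules with one generator $e_q$ in each degree $q\in\bZ$, where $\partial e_q=Te_{q-1}$ for $q$ odd and $\partial e_q=Ne_{q-1}$ for $q$ even.
Its quotient by the negative degrees is $W_*(r)$.

\begin{definition}[{\cite[\S1.4 and \S3.3]{CM24}}]
A \emph{stable $r$-diagonal} on a complex $C_*$ is a $\Cyc$-equivariant chain map $\mu\colon\Wst\ot C_*\to C_*^{\ot r}$.
It is \emph{connected} if $\mu(e_q\ot z)=0$ whenever $z\in C_d$ and $q>(r-1)d$.
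\end{definition}

Equivalently, $\mu$ factors through the quotient by the equivariant subcomplex that these elements generate.
In \cite{CM24} that quotient is written $\mathrm{W}^\vee_*(r)\mathbin{\hat\ot}C^r_*$, and its generator $e^\vee_{-q}\ot\vec z$ is the class of $\pm e_{(r-1)d-q}\ot z$.

If $\alpha$ is a cocycle of degree $d$ with values in $\bF_r$, the power operation $\power^i[\alpha]$ is, up to a normalizing unit, the class of
\[
z\longmapsto\alpha^{\ot r}\big(\mu(e_{(r-1)d-i}\ot z)\big),\qquad z\in C_{d+i}.
\]
For connected $\mu$ this cochain is zero when $i<0$.
Equivariantly homotopic diagonals induce the same operations, because $\alpha^{\ot r}$ is an invariant cocycle and $T$ and $N$ act as zero on $\bF_r$.

\begin{remark}\label{r:shift}
A stable diagonal on $C_*$ induces one on its desuspension $C_*\ot R[-1]$, namely
\[
\Wst\ot C_*\ot R[-1]\cong\Wst\ot C_*\ot R[-1]^{\ot r}\xrightarrow{\mu\ot1}C_*^{\ot r}\ot R[-1]^{\ot r}\cong(C_*\ot R[-1])^{\ot r},
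\]
where the first isomorphism replaces $e_q$ by $e_{q+r-1}$.
It is an equivariant chain map because $r$ is odd, and it is connected if $\mu$ is.
Hence Theorem~\ref{thm:main} also holds with $n$-simplices in degree $n$.
\end{remark}

\section{Cyclic straightenings and cones}\label{s:proof}

In this section we prove Theorem~\ref{thm:main}.
We map $\Wst$ to a complex whose basis is labelled by the straightening, define the diagonal of the standard simplices by coning, and transport it to $X$.

\subsection{A map between resolutions of the cyclic group}

Let $E$ be the exterior algebra on generators $u_a$, $a\in\Cyc$, with $\partial u_a=1$ and $\rho u_a=u_{a+1}$.
Write $u_\tau$ for the increasing product of the $u_a$ with $a\in\tau$.
The top element $\sigma=u_0\cdots u_{r-1}$ is invariant, since $r$ is odd.

Let $Q$ have basis $t^ku_\tau$, for $k\geq0$ and $\emptyset\neq\tau\subsetneq\Cyc$, in degree $k(r-1)+|\tau|-1$.
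Set
\[
\partial(t^ku_\tau)=t^k\partial u_\tau\ \text{ if }|\tau|\geq2,\qquad
\partial(t^{k+1}u_a)=t^k\partial\sigma,\qquad
\partial(t^0u_a)=0.
\]
Thus $Q$ consists of copies of the chains on $\partial\triangle^{r-1}$ spliced together.
It is a complex of $\Cyc$-modules, because $\partial^2=0$ in $E$ and $\partial(t^ku_a)$ does not depend on $a$.
The map $\epsilon\colon Q\to\bZ$ sending each $t^0u_a$ to $1$ and the other basis elements to $0$ is an equivariant chain map.

We call the elements $p=\pm t^ku_\tau$ \emph{cells}, and we say that $p$ has \emph{support} $\tau$ and \emph{label} $c(p)=x_\tau$.
The group permutes the cells, and $c(\rho p)=c(p)+1$.

\begin{lemma}\label{l:phi}
Let $\omega=\sum_{a\in\Cyc}u_au_{a+1}$.
There is an equivariant chain map $\phi\colon\Wst\to Q$ that vanishes in negative degrees and is given, for $k\geq0$ and $0\leq j<\rt$, by
\[
\phi(e_{k(r-1)+2j})=(\rt!)^k\,t^ku_0\omega^j,\qquad
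\phi(e_{k(r-1)+2j+1})=(\rt!)^k\,t^ku_0u_1\omega^j.
\]
\end{lemma}

\begin{proof}
The element $\omega=N(u_0u_1)$ is invariant and $\partial\omega=\sum_a(u_{a+1}-u_a)=0$.
Hence, in $E$,
\[
\partial(u_0u_1\omega^j)=T(u_0\omega^j),\qquad
\partial(u_0\omega^{j+1})=\omega^{j+1}=N(u_0u_1\omega^j).
\]
This gives $\partial\phi(e_q)=\phi(\partial e_q)$ unless $q$ is a positive multiple of $r-1$, in which case we need $\omega^{\rt}=\rt!\,\partial\sigma$.
The only partition of $\{1,\dots,r-1\}$ into pairs of consecutive integers is $\{1,2\},\{3,4\},\dots$, so $u_0\omega^{\rt}=\rt!\,\sigma$.
Now apply $\partial$.
\end{proof}

\subsection{The standard simplices}

\begin{construction}
For $n\geq-1$, define a linear map $\nu\colon Q\ot\Lambda_n\to\Lambda_n^{\ot r}$ of degree zero by induction on the total degree.
For a cell $p$ and a non-empty simplex $s=[i_0,\dots,i_k]$, set
\begin{equation}\label{eq:cone}
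\nu(p\ot\emptyset)=\epsilon(p),\qquad
\nu(p\ot s)=v_{i_0,c(p)}\;\nu\big(\partial(p\ot s)\big).
\end{equation}
\end{construction}

\begin{proposition}\label{p:cone}
The map $\nu$ is an equivariant chain map, and $\theta_*\nu=\nu(1\ot\theta_*)$ for every order-preserving map $\theta\colon[m]\to[n]$.
\end{proposition}

\begin{proof}
On $Q\ot\emptyset$ the claims hold because $\epsilon$ is an equivariant chain map.
For $s\neq\emptyset$ we argue by induction on the degree of $p\ot s$, using \eqref{eq:v}.
Let $b=\nu(\partial(p\ot s))$.
Then $\partial b=\nu(\partial\partial(p\ot s))=0$, so
\[
\partial\nu(p\ot s)=\partial(v_{i_0,c(p)}\,b)=b.
\]
Next,
\[
\rho\,\nu(p\ot s)=v_{i_0,c(p)+1}\;\nu\big(\partial(\rho p\ot s)\big)=\nu(\rho p\ot s).
\]
Finally,
\[
\theta_*\nu(p\ot s)=v_{\theta(i_0),c(p)}\;\nu\big(\partial(p\ot\theta_*s)\big)=\nu(p\ot\theta_*s),
\]
since $\theta_*s$ is either zero or a simplex with first vertex $\theta(i_0)$.
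\end{proof}

\subsection{A connected diagonal}

Regard a simplex of $\Lambda_n$ as an injection $[k]\to[n]$.
For $z\in L(X_n)$ and a basis element $y=y_0\ot\dots\ot y_{r-1}$ of $\Lambda_n^{\ot r}$, put
\[
y\cdot z=(y_0^*\ot\dots\ot y_{r-1}^*)\,\Delta(z)\ \in\ \uchains(X)^{\ot r}.
\]
For each $z'\in L(X_n)$ the assignment $s\mapsto s^*z'$ is a chain map $\Lambda_n\to\uchains(X)$.
Hence $y\mapsto y\cdot z$ is a chain map, and it is equivariant because $\Delta(z)$ is invariant.
The naturality of $\Delta$ gives $y\cdot\theta^*z=\theta_*y\cdot z$.
This holds in $\uchains(X)^{\ot r}$ if $\theta$ is injective.
It holds in $\chains(X)^{\ot r}$ for all $\theta$, since both sides vanish there when some $\theta y_a$ is not injective.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $w\in\Wst$ and $z\in L(X_n)$ define
\begin{equation}\label{eq:mu}
\mu(w\ot z)=\nu\big(\phi(w)\ot[0,\dots,n]\big)\cdot z.
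\end{equation}
This is equivariant and natural in $X$.
For $\theta\colon[m]\to[n]$, Proposition~\ref{p:cone} gives
\[
\mu(w\ot\theta^*z)=\nu\big(\phi(w)\ot\theta_*[0,\dots,m]\big)\cdot z,
\]
in $\uchains(X)^{\ot r}$ if $\theta$ is injective and in $\chains(X)^{\ot r}$ in general.
The alternating sum over the cofaces is $\mu(w\ot\partial z)=\nu(\phi(w)\ot\partial[0,\dots,n])\cdot z$.
Since $\phi$, $\nu$ and $y\mapsto y\cdot z$ are chain maps, so is $\mu$.
If $\theta$ is a codegeneracy, then $\theta_*[0,\dots,m]=0$, so $\mu$ descends to $\chains(X)$.
Finally, let $d=n+1$ be the degree of $z$.
The algebra $\Lambda_n^{\ot r}$ vanishes above degree $rd$, so $\mu(e_q\ot z)=0$ for $q>(r-1)d$.
\end{proof}

\begin{remark}\label{r:labels}
Formula \eqref{eq:mu} involves only face maps, so it applies to semi-simplicial objects as well.
Of the straightening, the proof used only its equivariance.
One could even replace $Q$ by $W_*(r)$, labelled by $c(\pm\rho^ae_q)=a$, and obtain a connected diagonal with no straightening.
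The conditions $x_\tau\in\tau$ and $x_\tau-1\notin\tau$ are responsible for the simple form of the coefficients in Lemma~\ref{l:duality}.
\end{remark}

\section{Explicit formulae}\label{s:formulas}

We now compute the coefficient of each summand of $\mu$, and show how the duality condition brings in Poincar\'e duality in $E$.

\subsection{Flags}

The boundary of a cell is a sum of cells with distinct supports, which we call its \emph{faces}; they carry their signs.
A \emph{flag} from $p$ is a sequence of cells $p=p_0,p_1,\dots,p_l$, with $l\geq0$, in which each cell is a face of the previous one.
For $K\subset\Cyc$ define $h_K\colon Q\to Q$, of degree $1-|K|$, by the following identity in $E\ot Q$:
\begin{equation}\label{eq:h}
\sum_Ku_K\ot h_K(p)=\sum_{\text{flags from }p}(-1)^{|p_l|}\,u_{c(p_0)}\cdots u_{c(p_l)}\ot p_l.
\end{equation}
Let $v_{i,K}$ be the increasing product of the $v_{i,a}$ with $a\in K$.

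\begin{proposition}\label{p:formula}
For every $p\in Q$,
\[
\nu(p\ot[0,\dots,n])=\sum_{K_0,\dots,K_n\subset\Cyc}\epsilon\big(h_{K_n}\cdots h_{K_0}(p)\big)\;v_{0,K_0}\cdots v_{n,K_n}.
\]
Here $v_{0,K_0}\cdots v_{n,K_n}=\pm\, y_0\ot\dots\ot y_{r-1}$, where $y_a$ has vertex set $\{i\mid a\in K_i\}$ and the sign is the parity of the number of tuples $(i,j,a,b)$ with $i<j$, $a\in K_i$, $b\in K_j$ and $a>b$.
\end{proposition}

\begin{proof}
Let $p$ be a cell and $s=[i_0,\dots,i_k]$.
For $j>0$ the simplex $d_js$ starts with $i_0$, so $\nu(p\ot d_js)$ is a multiple of $v_{i_0,c(p)}$ and does not contribute to \eqref{eq:cone}.
Therefore
\[
\nu(p\ot s)=v_{i_0,c(p)}\big(\nu(\partial p\ot s)+(-1)^{|p|}\nu(p\ot d_0s)\big).
\]
Iterating on the first term gives $\nu(p\ot s)=\sum_Kv_{i_0,K}\,\nu(h_K(p)\ot d_0s)$, and the formula follows by induction on the number of vertices.
The last assertion is the sign of sorting the generators by their second index.
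\end{proof}

\begin{example}
We have $\phi(e_1)=t^0u_0u_1$, and duality forces $x_{\{0,1\}}=0$.
For this cell $p$, the sum \eqref{eq:h} is $-u_0\ot p+u_0u_1\ot t^0u_1$.
We obtain a signed Alexander--Whitney diagonal:
\[
\nu\big(\phi(e_1)\ot[0,\dots,n]\big)=\sum_{j=0}^n(-1)^j\,[0,\dots,j]\ot[j,\dots,n]\ot\emptyset\ot\dots\ot\emptyset.
\]
\end{example}

\subsection{Duality}

Let $u_K^\perp=\pm u_{K^c}$ be the Poincar\'e dual of $u_K$, with the sign fixed by $u_Ku_K^\perp=\sigma$.

\begin{lemma}\label{l:duality}
We have $\epsilon h_\tau(t^0u_\tau)=1$.
If $|K|>|\tau|$ and $k\geq0$, then
\[
h_K(t^{k+1}u_\tau)=(-1)^{|K|+|\tau|}\;t^k\rho^{-1}(u_K^\perp\,u_\tau).
\]
\end{lemma}

\begin{proof}
Only flags with distinct labels contribute to \eqref{eq:h}.
Let $m=|\tau|$, and consider a flag of $m$ cells from $t^ku_\tau$, with supports $\tau=\tau_1\supset\dots\supset\tau_m$ and labels $a_j=x_{\tau_j}\in\tau_j$.
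If the labels are distinct, then $a_j,\dots,a_m$ exhaust $\tau_j$, so $\tau_{j+1}=\tau_j\smallsetminus\{a_j\}$.
Conversely, this rule defines a flag with distinct labels.
If $u_\tau=\pm u_{a_1}\cdots u_{a_m}$, its cells are $\pm t^ku_{a_j}\cdots u_{a_m}$, all with that same sign.
The product of its labels tensored with its last cell is therefore $u_\tau\ot t^ku_{a_m}$.
For $k=0$ this proves the first claim.

A longer flag from $t^{k+1}u_\tau$ with distinct labels begins in the same way.
After absorbing the common sign as above, it continues with a flag of $l\leq r-1$ cells starting at a summand of $t^k\partial\sigma$.
These cells have supports $S_1\supset\dots\supset S_l=S$ with $|S_j|=r-j$.
By duality, $b_j=x_{S_j}-1$ lies outside $S_j$.
The $b_j$ are distinct, so $b_1,\dots,b_j$ exhaust the complement of $S_j$, and $S_{j-1}=S_j\cup\{b_j\}$.
Conversely, for each $\emptyset\neq S\subsetneq\Cyc$ this rule defines such a continuation, with distinct labels.
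Write $\sigma=u_{b_1}\cdots u_{b_l}\gamma$ with $\gamma=\pm u_S$.
The last cell is then $t^k\gamma$, and the product of the new labels is $\beta=\rho(u_{b_1}\cdots u_{b_l})$, which satisfies $\beta\,\rho(\gamma)=\sigma$.
Thus the flags with more than $m$ cells contribute
\[
\sum_S(-1)^{|S|-1}\,u_\tau\beta\ot t^k\gamma.
\]
We have $u_\tau\beta=\kappa u_K$ with $\kappa=\pm1$ exactly when $\tau\subset K$ and $S+1=\tau\cup K^c$.
So if $\tau\not\subset K$, both sides of the claimed formula vanish.
Otherwise, since $m(r-m)$ is even,
\[
\beta\,u_K^\perp u_\tau=u_\tau\beta\,u_K^\perp=\kappa\sigma,
\]
whence $\rho(\gamma)=\kappa\,u_K^\perp u_\tau$.
As $|S|-1\equiv|K|+m$ modulo $2$, the formula follows.
\end{proof}

\begin{remark}
In particular, $h_{\Cyc}$ just lowers the power of $t$ and rotates by $\rho^{-1}$, up to sign.
If $z$ has degree $d$, a summand of $\mu(e_{(r-1)d-q}\ot z)$ has $\sum_i(r-|K_i|)=q$, so at most $q$ of its operators $h_{K_i}$ differ from $h_{\Cyc}$, however large $d$ is.
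As in \cite{CM24}, the formulas are therefore simplest for the operations $\power^i$ with $i$ small.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:properties}, parts \eqref{i:top} and \eqref{i:distinct}]
For \eqref{i:top}, apply Proposition~\ref{p:formula} to $\phi(e_{(r-1)d})=(\rt!)^dt^du_0$ with $n=d-1$.
For degree reasons every $K_i$ is $\Cyc$.
Lemma~\ref{l:duality} gives $\epsilon h_{\Cyc}^d(t^du_0)=1$, and the sorting sign has parity $\binom d2\binom r2\equiv\rt\binom d2$.

For \eqref{i:distinct}, it suffices by equivariance to recover $x_\tau$ from $\mu$ when $r-1\in\tau$.
Let $K=\{0\}\cup(\tau+1)^c$.
By Lemma~\ref{l:duality}, $h_K(t^1u_0)=\pm t^0u_\tau$ and $\epsilon h_\tau(t^0u_\tau)=1$.
By definition, $h_{\{a\}}(p)$ is $\pm p$ if $c(p)=a$ and zero otherwise.
So on $\triangle^2_+$ the coefficient of $v_{0,K}\,v_{1,a}\,v_{2,\tau}$ in $\mu(e_{r-1}\ot[0,1,2])$ is $\pm\rt!\neq0$ if $a=x_\tau$, and zero otherwise.
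\end{proof}

For sets and pointed sets, part \eqref{i:top} and the identity $\alpha(z)^r=\alpha(z)$ in $\bF_r$ show that $\power^0$ is the identity, up to the normalizing unit, already on cochains.

\section{Comparison with other diagonals}\label{s:comparison}

The homotopy in part \eqref{i:unique} of Theorem~\ref{thm:properties} is one more cone.

\begin{proof}[Proof of Theorem~\ref{thm:properties}, part \eqref{i:unique}]
The augmented semi-simplicial $n$-simplex represents $X\mapsto X_n$ and has chains $R\ot\Lambda_n$.
It therefore suffices to find an equivariant null-homotopy $\eta$ of $\delta=\mu'-\lambda\mu$ on these complexes that commutes with injections.
By the choice of $\lambda$, the map $\delta$ vanishes for $n=-1$, and hence on $\Wst\ot\emptyset$ for all $n$.
It also vanishes in negative total degree.
Let $\eta$ be zero in both cases.
Otherwise, for $w=\rho^ae_q$ and $s=[i_0,\dots,i_k]$, define recursively
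\[
\eta(w\ot s)=v_{i_0,a}\;(\delta-\eta\partial)(w\ot s).
\]
If $\partial\eta+\eta\partial=\delta$ in lower degrees, then $(\delta-\eta\partial)(w\ot s)$ is a cycle, and so it equals $\partial\eta(w\ot s)$.
Equivariance and compatibility with injections follow by induction, as in Proposition~\ref{p:cone}.
\end{proof}

For the last part we recall a classical fact \cite{SE62,May70}; see also \cite[\S1]{BM23}.
Let $N_*(Z)$ denote the normalized chains of a simplicial set with coefficients in $\bF_r$, in the usual grading.
Any two natural equivariant chain maps $W_*(r)\ot N_*(Z)\to N_*(Z)^{\ot r}$ that send $e_0\ot z$ to $z^{\ot r}$ for every vertex $z$ are equivariantly homotopic, and any of them defines Steenrod's operations.

\begin{proof}[Proof of Theorem~\ref{thm:properties}, part \eqref{i:steenrod}]
Let $X$ be $Z$ with a disjoint base point, augmented by $X_{-1}=*$.
Then $L(X_{-1})=0$ and $N_*(Z)$ is the desuspension of $\chains(X)$, so Remark~\ref{r:shift} gives a natural connected diagonal $\bar\mu$ on $N_*(Z)$.

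The flags that produce a monomial in Proposition~\ref{p:formula} concatenate to a single flag from $p$, which has at most $|p|+1$ labels.
If $|p|<r-1$, some factor $y_a$ of the monomial is therefore empty, and its contribution vanishes because $L(X_{-1})=0$.
Hence $\bar\mu(e_q\ot-)=0$ for $q<0$, and $\bar\mu$ factors through $W_*(r)\ot N_*(Z)$.
By part \eqref{i:top} with $d=1$, it sends $e_0\ot z$ to $\pm\rt!\,z^{\ot r}$ for every vertex $z$.
After dividing by this unit, the fact above applies.
\end{proof}

\end{document}
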